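\documentclass[12pt,oneside]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rim}{Remark}[section]
\newcommand{\Wo}{\mathring{W}}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[]{On the Maxima of Sharp Estimates of Derivatives\\ in the Spaces $\Wo^n_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\noindent UDC 517.518.23, 517.518.8

\begin{abstract}
The best constants $A_{n,k,p}(a)$ in the inequalities
$|f^{(k)}(a)|\leqslant A_{n,k,p}(a)\|f^{(n)}\|_{L_p[0;1]}$, $f\in\Wo^n_p[0;1]$,
are investigated for all $n>k$. For every $p\in(1;\infty)$, the function $A_{n,k,p}$ is shown to have exactly $k+1$ local maxima and $k$ local minima. The midpoint is a maximum for even~$k$ and a minimum for odd~$k$. Consequently, for odd~$k$ and all large~$q$, the extremals of the embedding $\Wo^n_p\hookrightarrow\Wo^k_q$ are asymmetric. For $p=\infty$ and for large finite~$p$, the maxima are proved to increase towards the midpoint. This gives a closed formula for the embedding constant when $p=q=\infty$ and $k$ is even.
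\end{abstract}

\maketitle

\section{Introduction}

Let $n\in\mathbb N$ and $1<p\leqslant\infty$. The space $\Wo^n_p[0;1]$ is formed by the real functions~$f$ such that $f^{(n-1)}$ is absolutely continuous, $f^{(n)}\in L_p[0;1]$, and $f,f',\ldots,f^{(n-1)}$ vanish at both endpoints. For $0\leqslant k\leqslant n-1$, put
$$
A_{n,k,p}(a):=\sup\bigl\{|f^{(k)}(a)|:\ \|f^{(n)}\|_{L_p[0;1]}\leqslant 1\bigr\},
\qquad
\Lambda_{n,k,p}:=\max_{a\in[0;1]}A_{n,k,p}(a).
$$
Thus $\Lambda_{n,k,p}$ is the norm of the embedding $\Wo^n_p[0;1]\hookrightarrow\Wo^k_\infty[0;1]$. To compute it, one has to know where $A_{n,k,p}$ is largest. The same question decides whether the extremal function is symmetric. A survey of the subject is given in~\cite{NazSh}.

For $p=2$ the answer is known. Kalyabin~\cite{Kal} found the constants for $k\leqslant2$. Mukoseeva and Nazarov~\cite{MukNaz} showed that $1/2$ is a local maximum for even~$k$ and a local minimum for odd~$k$. Garmanova and Sheipak~\cite{GS21} described all the extrema of $A_{n,k,2}$, proved that the maxima grow towards the midpoint, and evaluated $\Lambda_{n,k,2}$ for even~$k$. Their proofs rest on identities for Legendre polynomials, which are not available for other~$p$.

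In~\cite{MukNaz} a conjecture was made on the embeddings $\Wo^n_p\hookrightarrow\Wo^k_q$ (see also \cite[Conjecture~1]{NazSh}). It predicts that the extremal is symmetric for even~$k$, and that it loses its symmetry for odd~$k$ once $q$ is large. According to~\cite{NazSh}, the loss of symmetry has been established for $p=2$, $q=\infty$~\cite{MukNaz}, and for $n=2$~\cite{BKN}. Recently Garmanova~\cite{Gar} proved that, for $k=0$ and all $p\in(1;\infty)$, the maximum of $A_{n,0,p}$ is attained only at $1/2$.

For $p=\infty$, the constants were computed for $k=n-1$ in~\cite{GS24} and for $k=0$ in~\cite{KazSh}. There is also an older result, stated in the dual language of polynomial approximation in the mean. Kofanov~\cite{Kof} proved that $\Lambda_{n,k,\infty}$ equals the uniform norm of the $k$th derivative of a perfect spline with Chebyshev knots. To evaluate this norm, one must still decide which of the $k+1$ extrema of that derivative is the largest.

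These results suggest that the picture found for $p=2$ is general:
\textit{\textup{(I)} the function $A_{n,k,p}$ has exactly $k+1$ local maxima, and $1/2$ is a local maximum for even~$k$ and a local minimum for odd~$k$\textup; \textup{(II)} the maxima increase towards $1/2$.}
We prove (I) for all $n>k$ and all $p\in(1;\infty)$, and deduce the conjectured loss of symmetry for every odd~$k$. We prove (II) for all $n>k$ when $p=\infty$ or $p$ exceeds some $p_0(n)$, and we find $\Lambda_{n,k,\infty}$ in closed form for even~$k$. For $k\geqslant2$ and the remaining exponents $p\ne2$, statement~(II) is not proved here.

Section~2 collects the relations between $A_{n,k,p}$ and the best approximations of the truncated power. Statement~(I) is proved in Sec.~3. In Sec.~4 we order the extrema of the derivatives of the perfect spline by means of their Cauchy transforms. Statement~(II) is derived in Sec.~5, and the constants are calculated in Sec.~6. Section~7 deals with symmetry.

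We write $m:=n-k-1$, $r:=p/(p-1)$, and $\gamma:=mr+1$. The space of polynomials of degree at most $n-1$ is denoted by~$\cP$, and $S(\varphi)$ is the number of sign changes of~$\varphi$. We put $\sigma(x):=x^m/m!$ for $x>0$ and $\sigma(x):=0$ for $x<0$. When $n$ and~$k$ are fixed, $A_{n,k,p}$ is abbreviated to~$A_p$.

\section{Relations between the functions $A_{n,k,p}$ and best approximations}

We place the point of evaluation at the origin and let the interval $[-\alpha;\beta]$ vary, $\alpha,\beta>0$. The map $f\mapsto f^{(n)}$ takes $\Wo^n_p[-\alpha;\beta]$ onto the subspace of $L_p$ orthogonal to~$\cP$, and
\begin{equation}\label{eq:rep}
f^{(k)}(0)=(-1)^{m+1}\int_{-\alpha}^{\beta}\sigma f^{(n)}\,dx.
\end{equation}
For $1<p<\infty$, let
$$
E(\alpha,\beta):=\min_{P\in\cP}\int_{-\alpha}^{\beta}|\sigma-P|^r\,dx>0.
$$
The minimizing polynomial is unique and hence continuous in $(\alpha,\beta,r)$. With this polynomial, put
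$$
g=g_{\alpha,\beta}:=\sigma-P,\qquad h:=|g|^{r-1}\sgn g,\qquad u:=g(-\alpha),\qquad v:=g(\beta).
$$
Then $h\perp\cP$, so there is an $f\in\Wo^n_p[-\alpha;\beta]$ with $f^{(n)}=(-1)^{m+1}h$. It satisfies $f^{(k)}(0)=\|h\|_p^p=E$. By H\"older's inequality,
\begin{equation}\label{eq:AE}
A_p(a)^r=E(a,1-a),
\end{equation}
and the function $f(x-a)$ is, up to a factor, the only extremal at the point~$a$. This duality is known~\cite{GS23}. In the same way, $A_\infty(a)$ is the distance from $\sigma(x-a)$ to~$\cP$ in $L_1[0;1]$.

Dilation and reflection give
\begin{equation}\label{eq:sym}
g_{t\alpha,t\beta}(tx)=t^m g_{\alpha,\beta}(x),\qquad
g_{\beta,\alpha}(x)=(-1)^{m+1}g_{\alpha,\beta}(-x).
\end{equation}
In particular, $A_p(a)=A_p(1-a)$.

\begin{lem}\label{lem:der}
The function $E$ is continuously differentiable, and
\begin{equation}\label{eq:der}
\frac{\partial E}{\partial\alpha}=|u|^r,\qquad
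\frac{\partial E}{\partial\beta}=|v|^r,\qquad
\gamma E=\alpha|u|^r+\beta|v|^r.
\end{equation}
Thus $(A_p^r)'=|u|^r-|v|^r$. If $m\geqslant1$, then $rf^{(k+1)}(0)=|u|^r-|v|^r$.
\end{lem}

\begin{proof}
For fixed~$P$, the integral defining~$E$ has continuous partial derivatives in $\alpha$ and~$\beta$. Since the minimizer is continuous, these are also the derivatives of the minimum. The third equality is Euler's identity, because $E$ is homogeneous of degree~$\gamma$. For $m\geqslant1$, formula~\eqref{eq:rep} with $k+1$ in place of~$k$ and the relation $h\perp\cP$ give
$$
f^{(k+1)}(0)=-\int\sigma'h=-\int g'h=\frac{|u|^r-|v|^r}{r}.\qedhere
$$
\end{proof}

By Rolle's theorem, $S(\varphi)\leqslant S(\varphi')+1$. For a nonzero $F\in\Wo^n_p$, the boundary conditions yield
\begin{equation}\label{eq:Rolle}
S(F^{(j+1)})\geqslant S(F^{(j)})+1,\qquad 0\leqslant j\leqslant n-1.
\end{equation}
Hence $S(F^{(n)})\geqslant n$, and in the case of equality $S(F^{(j)})=j$ for all~$j$.

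\begin{lem}\label{lem:spline}
For $c\in\mathbb R$ and $P\in\cP$, we have $S(c\sigma-P)\leqslant n+1$.
\end{lem}

\begin{proof}
The $m$th derivative equals $-Q$ for $x<0$ and $c-Q$ for $x>0$, where $\deg Q\leqslant k$. If $Q$ is constant, it changes sign at most once. Otherwise $Q'$ has at most $k-1$ zeros, so the two pieces together have at most $k+1$ zeros. One more sign change may occur at the origin. Therefore $S(c\sigma-P)\leqslant k+2+m=n+1$.
\end{proof}

So $S(g)$ equals $n$ or $n+1$. If $uv\ne0$, then $g\ne0$ almost everywhere, and $S(g)=n$ exactly when $(-1)^nuv>0$.

\begin{lem}\label{lem:double}
Let $m\geqslant1$ and $F\in\Wo^n_p$, and let $F^{(n)}\neq0$ almost everywhere. If $F^{(k)}$ and $F^{(k+1)}$ both vanish at an interior point~$x_0$, then $S(F^{(n)})\geqslant n+2$.
\end{lem}

\begin{proof}
We may assume $S(F^{(n)})<\infty$. Then all the lower derivatives have finitely many zeros. By~\eqref{eq:Rolle}, $S(F^{(k)})\geqslant k$.

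Suppose that $F^{(k)}$ does not change sign at~$x_0$. Then it has at least $k+3$ zeros, endpoints included. Its derivative changes sign between any two consecutive zeros and also at~$x_0$. Hence $S(F^{(k+1)})\geqslant k+3$.

Suppose that $F^{(k)}$ changes sign at~$x_0$. It has at least $k+2$ zeros, and $F^{(k+1)}$ vanishes between them, at the endpoints, and at~$x_0$. This gives at least $k+4$ zeros of $F^{(k+1)}$, with no sign change at~$x_0$. As above, $S(F^{(k+2)})\geqslant k+4$.

In both cases it remains to apply~\eqref{eq:Rolle}.
\end{proof}

\section{The extremal points of $A_{n,k,p}$}

At a stationary point of~$A_p$, Lemma~\ref{lem:der} gives
\begin{equation}\label{eq:stat}
|u|^r=|v|^r=\gamma E>0.
\end{equation}
The next lemma shows that stationary points can neither appear nor merge as $p$ varies. We compare two extremals by counting the sign changes of their difference, a device used in~\cite{BT} and~\cite{Gar}. Here the two extremals are defined on different intervals.

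\begin{lem}\label{lem:loc}
Let $1<p_*<\infty$, and let $a_*\in(0;1)$ be a stationary point of~$A_{p_*}$. For every small $\delta>0$ and all $p$ close enough to~$p_*$, the function $A_p$ has exactly one stationary point in $[a_*-\delta;a_*+\delta]$, and $A_p'$ changes sign there. If $S(g)=n+1$ at~$a_*$, then $a_*$ is a minimum point of~$A_{p_*}$.
\end{lem}

\begin{proof}
It suffices to find a continuous function of $(a,p)$ near $(a_*,p_*)$ that has the sign of $A_p'(a)$ and is strictly monotone in~$a$.

1) Normalize by $\alpha=1$, $\beta=(1-a)/a$. By~\eqref{eq:stat} and continuity, there is an interval $J$ about $(1-a_*)/a_*$ with the following property. For $\beta\in J$ and $p$ close to~$p_*$, the sign of~$u$ is constant, and the polynomial that represents $g_{1,\beta}$ for $x>0$ has the constant sign $\sgn v$ on all of~$J$.

Take $\beta_1<\beta_2$ in~$J$ and mark the corresponding objects by the indices $1$ and~$2$. Extend $f_1$ and~$h_1$ by zero. For $c>0$, put
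$$
F_c:=f_2-c^{r-1}f_1\in\Wo^n_p[-1;\beta_2],\qquad
H_c:=(-1)^{m+1}F_c^{(n)}=h_2-c^{r-1}h_1.
$$
The function $H_c$ has the sign of $g_2-cg_1$ on $(-1;\beta_1)$ and the sign of~$v$ on $(\beta_1;\beta_2)$. Also, $S(H_c)\geqslant n$.

2) Let $c=1$. Since $g_2-g_1\in\cP$, this polynomial must have $n-1$ simple zeros in $(-1;\beta_1)$, and $H_1$ must change sign at~$\beta_1$. Consequently,
$$
\sgn(u_2-u_1)=(-1)^n\sgn v.
$$
Thus $|u|$ strictly increases on~$J$ if $S(g)=n$ and strictly decreases if $S(g)=n+1$. The same holds near the stationary point $1-a_*$.

Return to $\alpha=a$, $\beta=1-a$ by~\eqref{eq:sym}. If $S(g)=n+1$, then $|u|/a^m$ strictly increases and $|v|/(1-a)^m$ strictly decreases in~$a$. So $|u|^r-|v|^r$ strictly increases, which settles this case and proves the last assertion. If $S(g)=n$ and $m=0$, then $|u|^r-|v|^r$ strictly decreases.

3) Let $S(g)=n$ and $m\geqslant1$. With $\alpha=1$, consider
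$$
\theta(\beta):=\frac{|u|^r-|v|^r}{E}=r\,\frac{f^{(k+1)}(0)}{f^{(k)}(0)}.
$$
This function is continuous, so it is enough to show that it is injective on~$J$.

Assume that $\theta(\beta_1)=\theta(\beta_2)=\theta$, and define $c$ by $c^{r-1}=E_2/E_1$. By~\eqref{eq:der}, $c>1$. By construction,
$$
F_c^{(k)}(0)=F_c^{(k+1)}(0)=0.
$$
The last relation in~\eqref{eq:der} gives, for $i=1,2$,
$$
\frac{|v_i|^r}{E_i}=\frac{\gamma-\theta}{1+\beta_i}>0,\qquad
\frac{|u_i|^r}{E_i}=\theta+\frac{\gamma-\theta}{1+\beta_i}.
$$
Hence $|u_2/u_1|^r<E_2/E_1=c^{r-1}<c^r$. Therefore, near $x=-1$, the sign of $H_c$ is $-\sgn u=(-1)^{n+1}\sgn v$, and $S(H_c)$ has the parity of $n+1$. Lemma~\ref{lem:spline} gives $S(H_c)\leqslant n+2$, so in fact $S(H_c)\leqslant n+1$.

This contradicts Lemma~\ref{lem:double}, provided $H_c\ne0$ almost everywhere. The spline $g_2-cg_1$ is nonzero at~$-1$. If it vanished on $(0;\beta_1)$, it would equal $(c-1)x^m/m!$ for $x<0$. We would then have $S(H_c)\leqslant1<n$, which is impossible.
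\end{proof}

\begin{lem}\label{lem:ends}
For every $p_1>1$ there is an $\varepsilon>0$ such that $A_p'>0$ on $(0;\varepsilon)$ whenever $p_1\leqslant p<\infty$.
\end{lem}

\begin{proof}
On $[-a;1-a]$, write $g=\widetilde\sigma-Q$, where $\widetilde\sigma:=\sigma-x^m/m!$ and $Q\in\cP$. We have $\|g\|_r\leqslant\|\widetilde\sigma\|_r\leqslant a^{m+1/r}$, so $\|Q\|_1\leqslant2a^{m+1/r}$. All norms on~$\cP$ are equivalent, and hence $\|Q\|_\infty\leqslant C_na^{m+1/r}$. It follows that
$$
|u|\geqslant a^m/m!-C_na^{m+1/r},\qquad |v|\leqslant C_na^{m+1/r}.
$$
Since $r$ is bounded, $|u|>|v|$ for all small~$a$, uniformly in~$p$.
\end{proof}

We need the following facts for $p=2$ from \cite[Lemmas 3.1 and~3.2]{GS21}. Let $y(x):=((x^2-x)^n)^{(k)}$. Then $A_2$ has exactly $2k+1$ stationary points in $(0;1)$, and its maximum points are the $k+1$ zeros of~$y'$ in this interval.

\begin{thm}\label{thm:count}
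Let $1<p<\infty$ and $0\leqslant k\leqslant n-1$. The function $A_{n,k,p}$ has exactly $2k+1$ stationary points in $(0;1)$. These are $k+1$ strict local maxima $a_0(p)<\dots<a_k(p)$, separated by $k$ strict local minima. The point $1/2$ is a maximum for even~$k$ and a minimum for odd~$k$.

At every maximum point, $S(g)=n$. The sign of~$v$ at $a_j(p)$ does not depend on~$p$ and alternates with~$j$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:ends} and symmetry, the stationary points stay away from the endpoints, locally uniformly in~$p$. The derivative $A_p'(a)$ is jointly continuous. So Lemma~\ref{lem:loc} shows that the number of stationary points is finite and locally constant in~$p$, and that the points move continuously. This number is therefore the same as for $p=2$.

The derivative is positive near~$0$ and changes sign at each stationary point. Thus maxima and minima alternate, starting with a maximum. By symmetry, $1/2$ is the $(k+1)$st stationary point. The equality $S(g)=n$ at the maxima follows from the last assertion of Lemma~\ref{lem:loc}.

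Since $v\ne0$ at $a_j(p)$, its sign is independent of~$p$ and can be found at $p=2$. Regard $g$ as a function on $[0;1]$. It is orthogonal to~$\cP$ and has $n$ sign changes. Testing it against the monic polynomial vanishing at these points, we see that $\int gx^n\,dx$ has the sign of~$v$. By~\eqref{eq:rep},
$$
\int_0^1 g\cdot((x^2-x)^n)^{(n)}\,dx=(-1)^{m+1}y(a),
$$
so $\sgn v=(-1)^{m+1}\sgn y(a)$. The values of~$y$ at the successive zeros of~$y'$ alternate in sign.
\end{proof}

\section{The extrema of the derivatives of the perfect $B$-spline}

In this section we work on $[-1;1]$. Put $N:=n+1$, and let $U_n$ be the Chebyshev polynomial of the second kind. The function $\sgn U_n$ is orthogonal to~$\cP$. Hence there is a $B\in\Wo^n_\infty[-1;1]$ with
$$
B^{(n)}=\sgn U_n.
$$
This is the perfect $B$-spline~\cite{Sch}; we extend it by zero. It is even, and $S(B^{(j)})=j$ by~\eqref{eq:Rolle}. So $B^{(k)}$ has exactly $k+1$ local extrema $\xi_0<\dots<\xi_k$ in $(-1;1)$. They are strict, their values alternate in sign, and $\xi_{k-j}=-\xi_j$.

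For $p=2$ the maxima are ordered in~\cite{GS21} by an argument of Sonin--P\'olya type, which requires a second-order differential equation. We use instead the Cauchy transforms
$$
W_j(z):=\int_{-1}^1\frac{B^{(j)}(t)}{z-t}\,dt,\qquad \im z>0,\quad 0\leqslant j\leqslant n.
$$
We have $W_j'=W_{j+1}$ for $j<n$ and $|W_j(-\bar z)|=|W_j(z)|$. Near infinity, $W_j$ equals $z^{-j-1}$ times a real power series in $z^{-2}$ with nonzero constant term.

Write $z=(\zeta+\zeta^{-1})/2$ with $|\zeta|<1$. The sine series of $\sgn\sin N\vartheta$ and the formula
$\int_0^\pi\frac{\sin l\vartheta\,\sin\vartheta}{z-\cos\vartheta}\,d\vartheta=\pi\zeta^l$
give
\begin{equation}\label{eq:Wn}
W_n(z)=4\artanh\zeta^N.
\end{equation}

\begin{lem}\label{lem:arg}
For $0\leqslant j\leqslant n$ and $\im z>0$, we have $W_j(z)\ne0$ and $\im(W_j'/W_j)>0$.
\end{lem}

\begin{proof}
For real $(\lambda,\nu)\ne(0,0)$, consider the measure $\mu:=\lambda B^{(j+1)}+\nu B^{(j)}$, with derivatives taken in the sense of distributions. The measure $B^{(n+1)}$ consists of $n+2$ point masses of alternating signs, and $B^{(n)}$ keeps its sign between adjacent masses. So for $j=n$ the measure $\mu$ has at most $n+1$ sign changes. By Rolle's theorem for compactly supported functions, it has at most $j+1$ sign changes for each $j\leqslant n$. Hence there is a real polynomial $Q$ of degree at most $j+1$ such that $Q\mu$ is nonnegative and nonzero.

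The Cauchy transform of~$\mu$ is $\lambda W_j'+\nu W_j$. If it vanished at a nonreal point~$z$, then $\mu$ would annihilate $(z-t)^{-1}$ and $(\bar z-t)^{-1}$. It also annihilates the polynomials of degree less than~$j$. By partial fractions, it would annihilate $Q(t)/|z-t|^2$, which is impossible.

Thus $W_j\ne0$, and $W_j'/W_j$ is never real. The sign of its imaginary part follows from $W_j'/W_j\sim-(j+1)/z$ at infinity.
\end{proof}

So $\arg W_j$ strictly increases along each horizontal line in the upper half-plane, and its total increment is $(j+1)\pi$. In particular, $W_j$ is real at exactly $j$ points of such a line.

The next lemma is the key step. Its proof examines an extremal pair of points, in the spirit of Jack's lemma~\cite{Jack}.

\begin{lem}\label{lem:comp}
Let $0\leqslant j\leqslant n$, and let $z_1=x_1+iy$ and $z_2=x_2+iy$, where $y>0$ and $|x_1|<|x_2|$. If the ratio $W_j(z_2)/W_j(z_1)$ is real, then its modulus is less than~$1$.
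\end{lem}

\begin{proof}
We use downward induction on~$j$.

1) Let $j=n$, and suppose that $W_n(z_1)=tW_n(z_2)$ with $-1\leqslant t\leqslant1$. The function $\artanh$ maps the unit disc conformally onto a strip that is invariant under multiplication by~$t$. By~\eqref{eq:Wn} and Schwarz's lemma, $|\zeta_1|\leqslant|\zeta_2|$. However, the quantity $|\zeta|+|\zeta|^{-1}=|z-1|+|z+1|$ strictly increases with~$|x|$ for fixed~$y$. Hence $|\zeta_2|<|\zeta_1|$, a contradiction.

2) Assume the assertion for $W_{j+1}$, and write $W=W_j$. Suppose that it fails for~$W$ at a height~$y_0$. Let $K$ be the set of triples $(x_1,x_2,y)$ such that $y\geqslant y_0$, $|x_1|<|x_2|$, and $W(z_2)/W(z_1)$ is real with modulus at least~$1$.

We first check that $K$ is bounded. Since $|\cos l\vartheta|\leqslant l|\cos\vartheta|$ for odd~$l$, the expansion at infinity gives
$$
\frac{\partial}{\partial x}\log|W|=\re\frac{W'}{W}=-\frac{x}{|z|^2}\bigl(j+1+O(|z|^{-2})\bigr).
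$$
Thus $|W|$ strictly decreases with~$|x|$ outside a large disc, and $z_1$ must lie in that disc. Then $|W(z_1)|$ is bounded away from zero, which bounds~$z_2$.

The modulus of the ratio attains its supremum on~$K$. Indeed, if the supremum is~$1$, any point of~$K$ will do. If it exceeds~$1$, a limit point of a maximizing sequence lies in~$K$, because the modulus equals~$1$ when $|x_1|=|x_2|$.

3) Consider a maximizing triple, and put $\rho_s:=W'(z_s)/W(z_s)$, $s=1,2$. By Lemma~\ref{lem:arg}, the quantities $\varphi=\arg W$ and~$y$ serve as local coordinates near each~$z_s$. From $d\log W=\rho_s\,dz$ we obtain
$$
d\log|W|=\frac{\re\rho_s}{\im\rho_s}\,d\varphi-\frac{|\rho_s|^2}{\im\rho_s}\,dy.
$$
If both points receive the same increments of $\varphi$ and~$y$, the ratio stays real. Varying $\varphi$ in both directions, we find that $\arg\rho_1=\arg\rho_2$. Increasing~$y$, we then find that $|\rho_2|\geqslant|\rho_1|$. Therefore the number
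$$
\frac{W_{j+1}(z_2)}{W_{j+1}(z_1)}=\frac{\rho_2}{\rho_1}\cdot\frac{W(z_2)}{W(z_1)}
$$
is real and has modulus at least~$1$. This contradicts the induction assumption.
\end{proof}

\begin{thm}\label{thm:spline}
Let $0\leqslant k\leqslant n-1$. If $|\xi_j|<|\xi_l|$, then $|B^{(k)}(\xi_j)|>|B^{(k)}(\xi_l)|$.
\end{thm}

\begin{proof}
Let $w(x,y):=-\pi^{-1}\im W_k(x+iy)$ be the Poisson integral of~$B^{(k)}$. Then
$$
w_x=-\pi^{-1}\im W_{k+1},\qquad w_y=-\pi^{-1}\re W_{k+1}.
$$
By Lemma~\ref{lem:arg}, the function $w(\cdot,y)$ has exactly $k+1$ stationary points $x_0(y)<\dots<x_k(y)$. They are smooth in~$y$, and $x_{k-j}=-x_j$. We have
$$
\frac{d}{dy}\,w(x_j(y),y)=-\frac1\pi W_{k+1}(x_j(y)+iy).
$$
The right-hand side is real and never vanishes, so it keeps its sign.

As $y\to\infty$, the function $w(\cdot,y)$ tends uniformly to zero. As $y\to0$, it tends uniformly to~$B^{(k)}$. For small~$y$ it therefore has a local extremum near each~$\xi_j$, whence $x_j(y)\to\xi_j$. Consequently,
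\begin{equation}\label{eq:int}
|B^{(k)}(\xi_j)|=\frac1\pi\int_0^\infty|W_{k+1}(x_j(y)+iy)|\,dy.
\end{equation}
If $|\xi_j|<|\xi_l|$, then $|x_j(y)|<|x_l(y)|$ for all~$y$, by the ordering and symmetry of these points. Since $W_{k+1}$ is real on both curves, Lemma~\ref{lem:comp} compares the integrands in~\eqref{eq:int}.
\end{proof}

\section{The global maximum of $A_{n,k,p}$}

We return to $[0;1]$ and regard $g$, $h$, and~$f$ as functions on this interval. Put
$$
b(x):=2^{-n}B(2x-1),\qquad \eta_j:=\frac{1+\xi_j}{2},\qquad M_j:=|b^{(k)}(\eta_j)|.
$$
We shall use the following classical fact. Let $Q$ be a monic polynomial of degree~$n$ with $\sgn Q\perp\cP$ on $[0;1]$. Then
\begin{equation}\label{eq:KZ}
\sgn Q=b^{(n)}\quad\text{almost everywhere}.
\end{equation}
Indeed, let $Q_0$ be the monic multiple of $U_n(2x-1)$. The function $(\sgn Q-\sgn Q_0)(Q-Q_0)$ is nonnegative and has zero integral.

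\begin{lem}\label{lem:lim}
As $p\to\infty$, the functions $A_p$ tend to $A_\infty$ uniformly. Moreover,
$$
a_j(p)\to\eta_j,\qquad A_p(a_j(p))\to M_j,\qquad j=0,\ldots,k.
$$
\end{lem}

\begin{proof}
The errors of best $L_1$-approximation of $\sigma(x-a)$ are bounded by a constant~$C$ independent of~$a$. Hence $A_\infty\leqslant A_p\leqslant C^{1/p}A_\infty^{1/r}$, which proves uniform convergence.

Consider $g$ at the point $a_j(p)$, and put $\widetilde h:=|g/u|^{r-1}\sgn g$. By~\eqref{eq:stat},
$$
\|\widetilde h\|_p^p=\|g/u\|_r^r=1/\gamma,
$$
so $\|\widetilde h\|_p\to1$, and the set $\{|g/u|>1/\varepsilon\}$ has measure at most~$\varepsilon$. On each side of $a_j(p)$, the function $g/u$ is a polynomial from~$\cP$ with an endpoint value of modulus~$1$. By the Remez inequality, the measure of $\{|g/u|<\varepsilon\}$ tends to zero with~$\varepsilon$, uniformly in~$p$. Since $r\to1$, it follows that $\widetilde h-\sgn g\to0$ in measure. This difference is bounded in~$L_2$, so it also tends to zero in~$L_1$.

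By Theorem~\ref{thm:count}, $\sgn g=\sgn v\cdot\sgn Q$, where $Q$ is monic of degree~$n$ with all zeros in $[0;1]$. Since $\widetilde h\perp\cP$, every limit of these polynomials satisfies~\eqref{eq:KZ}. Thus $\widetilde h\to\sgn v\cdot b^{(n)}$ in~$L_1$. For the normalized extremal $\widetilde f:=f/|u|^{r-1}$, this gives
$$
\widetilde f^{(k)}\to\epsilon_j b^{(k)}\quad\text{uniformly},
$$
where the signs $\epsilon_j=(-1)^{m+1}\sgn v$ alternate with~$j$.

We have $\widetilde f^{(k)}\leqslant\|\widetilde h\|_pA_p$, with equality at $a_j(p)$. So $a_j(p)$ is a local maximum point of $\widetilde f^{(k)}$. By~\eqref{eq:Rolle}, this function has exactly $k+1$ local extrema in $(0;1)$. For large~$p$, one of them lies near each~$\eta_i$.

Hence every sequence $p\to\infty$ has a subsequence along which, for all~$j$,
$$
a_j(p)\to\eta_{i(j)},\qquad A_p(a_j(p))\to\epsilon_jb^{(k)}(\eta_{i(j)})=M_{i(j)}.
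$$
The indices $i(j)$ are nondecreasing, and $i(j)\ne i(j+1)$ because the $\epsilon_j$ alternate. Therefore $i(j)=j$.
\end{proof}

\begin{thm}\label{thm:glob}
Let $0\leqslant k\leqslant n-1$.

\textup{1)} There is a finite $p_0(n)$ such that, for $p_0(n)<p<\infty$, the local maxima of $A_{n,k,p}$ strictly increase on $[0;1/2]$ and strictly decrease on $[1/2;1]$.

\textup{2)} We have $A_{n,k,\infty}(\eta_j)=M_j$, and these values strictly increase towards the midpoint. The function $A_{n,k,\infty}$ is nondecreasing on $[0;\eta_0]$ and nonincreasing on $[\eta_k;1]$. On each $[\eta_j;\eta_{j+1}]$, it is first nonincreasing and then nondecreasing. Its global maximum is thus attained at the points $\eta_j$ nearest to $1/2$, and at $1/2$ itself for even~$k$.

\textup{3)} If $k\leqslant n-2$, then $A_{n,k,\infty}=|b^{(k)}|$ near each~$\eta_j$. In this case the multiples of~$b$ are the only extremals of the embedding $\Wo^n_\infty\hookrightarrow\Wo^k_\infty$.
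\end{thm}

\begin{proof}
Assertion~1) follows from Lemma~\ref{lem:lim} and Theorem~\ref{thm:spline}. To obtain~2), we also let $p\to\infty$ in Theorem~\ref{thm:count}, along a sequence for which the minimum points converge.

Let $m\geqslant1$. Denote by $g_a$ any error of best $L_1$-approximation of $\sigma(x-a)$ by~$\cP$. For $a=\eta_j$, we have
$$
\|g_a\|_1=M_j=\Bigl|\int_0^1g_ab^{(n)}\,dx\Bigr|.
$$
So the continuous function $g_{\eta_j}$ vanishes at the $n$ knots of~$b$, which determines it uniquely. By compactness, it is the uniform limit of $g_a$ as $a\to\eta_j$. It is also the uniform limit of the $L_r$-errors at $a_j(p)$ as $p\to\infty$. By~\eqref{eq:stat} and Theorem~\ref{thm:count},
$$
(-1)^ng_{\eta_j}(0)g_{\eta_j}(1)=(m+1)^2M_j^2>0.
$$

Therefore $(-1)^ng_a(0)g_a(1)>0$ for $a$ near~$\eta_j$. Then $g_a\ne0$ almost everywhere, so that $\sgn g_a\perp\cP$. Lemma~\ref{lem:spline} and parity give $S(g_a)=n$. By~\eqref{eq:KZ}, $\sgn g_a=\pm b^{(n)}$. Hence $A_\infty(a)=|b^{(k)}(a)|$, and only the multiples of~$b$ are extremal at~$a$. In particular, the $\eta_j$ are strict local maxima. By~2), the global maximum is attained only at the central ones.
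\end{proof}

\begin{rim}
Assertion~\textup{2)} contains Kofanov's equality $\Lambda_{n,k,\infty}=\|b^{(k)}\|_\infty$~\cite{Kof}. What it adds is the location of the maximum.
\end{rim}

\section{The constants $\Lambda_{n,k,\infty}$. The case of even~$k$}

\begin{thm}\label{thm:const}
Let $k$ be even, and put $d:=n-k$. Then
\begin{equation}\label{eq:const}
\Lambda_{n,k,\infty}=\frac{1}{4^d\,d!}\sum_{j=0}^{d}(-1)^j\binom dj\,
\tau\!\left(\frac{\pi(d-2j)}{2(n+1)}\right),
\end{equation}
where $\tau=\tan$ for odd~$n$ and $\tau=\sec$ for even~$n$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:glob}, $\Lambda_{n,k,\infty}=2^{-d}|B^{(k)}(0)|$. In~\eqref{eq:int} we have $x_{k/2}(y)\equiv0$, and $W_{k+1}(iy)$ keeps its sign. The functions $W_j$ with $j<n$ are bounded, and $W_j(iy)=O(y^{-j-1})$ at infinity. Integrating by parts $m$ times, we get
$$
|B^{(k)}(0)|=\frac1\pi\left|\int_0^\infty\frac{y^m}{m!}\,W_n(iy)\,dy\right|.
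$$

Put $y=\sinh t$, so that $\zeta=-ie^{-t}$. By~\eqref{eq:Wn}, the argument of $W_n(iy)$ is constant. Its modulus is $4\artanh e^{-Nt}$ for odd~$n$ and $4\arctan e^{-Nt}$ for even~$n$. One more integration by parts gives
$$
|B^{(k)}(0)|=\frac{2N}{\pi\,d!}\int_0^\infty\frac{\sinh^dt}{\chi(Nt)}\,dt,
$$
where $\chi=\sinh$ for odd~$n$ and $\chi=\cosh$ for even~$n$. Since $d$ and~$n$ have the same parity,
$$
\sinh^dt=2^{-d}\sum_{j=0}^d(-1)^j\binom dj\chi\bigl((d-2j)t\bigr).
$$
It remains to use the standard integrals
$$
\int_0^\infty\frac{\chi(st)}{\chi(Nt)}\,dt=\frac{\pi}{2N}\,\tau\!\left(\frac{\pi s}{2N}\right),\qquad |s|<N.\qedhere
$$
\end{proof}

\begin{rim}
For $k=n-1$, formula~\eqref{eq:const} gives $\frac12\tan\frac{\pi}{2(n+1)}$, in agreement with~\cite{GS24}. For $k=0$, the substitution $x=e^{-t}$ turns the integral in the proof into that of~\cite{KazSh}.

For odd~$k$, we have $\Lambda_{n,k,\infty}=2^{-d}|B^{(k)}(\xi)|$, where $\xi$ is the least positive point at which $B^{(k+1)}$ changes sign. On $[-1;1]$,
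$$
B^{(k)}(x)=\frac{(-1)^n}{d!}\Bigl((x+1)^d+2\sum_{j=1}^n(-1)^j\Bigl(x+\cos\frac{\pi j}{n+1}\Bigr)_+^d\Bigr).
$$
\end{rim}

\section{On the symmetry of the extremal function}

We call $f$ \textit{symmetric} if it is even or odd about the point $1/2$.

\begin{thm}\label{thm:asym}
Let $k$ be odd, $n>k$, and $1<p<\infty$. There is a finite $q_0(n,k,p)$ such that, for $q_0<q\leqslant\infty$, no extremal of the embedding $\Wo^n_p[0;1]\hookrightarrow\Wo^k_q[0;1]$ is symmetric.
\end{thm}

\begin{proof}
Let $q=\infty$. An extremal~$f$ is the extremal at a global maximum point~$a$ of~$A_p$, and $a\neq1/2$ by Theorem~\ref{thm:count}. The function $|f^{(n)}|^{p-1}\sgn f^{(n)}$ is a nonzero multiple of~$g$. It is therefore a spline whose only knot is~$a$, and it cannot be symmetric.

Now suppose that symmetric extremals $f_i$ exist for some finite $q_i\to\infty$, with $\|f_i^{(n)}\|_p=1$. Let $f_*$ be a normalized extremal for $q=\infty$. Then
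$$
\|f_i^{(k)}\|_\infty\geqslant\|f_i^{(k)}\|_{q_i}\geqslant\|f_*^{(k)}\|_{q_i}\to\Lambda_{n,k,p}.
$$
A subsequence of the $f_i$ converges weakly in $\Wo^n_p$ and strongly in $C^k[0;1]$. Its limit is a symmetric extremal for $q=\infty$, a contradiction.
\end{proof}

For even~$k$, $q=\infty$, and $p_0(n)<p<\infty$, Theorem~\ref{thm:glob} shows that $1/2$ is the only global maximum point. The extremal is then unique up to a factor. Since $f^{(k)}(1/2)\ne0$, it is even about $1/2$, as conjectured in~\cite{MukNaz}. For $p=q=\infty$, the even function~$b$ is an extremal for every~$k$. So the restriction $p<\infty$ in Theorem~\ref{thm:asym} cannot be removed for any~$n$ and odd~$k$; for $k=n-1$ this was observed in~\cite{NazSh}.

\end{document}
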